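\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=red,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\w}{\omega}
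\newcommand{\ii}{\mathrm i}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}

\title[The angle criterion for $s$-diagonalization]{The angle criterion for $s$-diagonalization on arbitrary shift-invariant spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aguilera, Cabrelli, Carbajal and Paternostro characterized the $s$-diagonalizable operators on a finitely generated shift-invariant space by an angle condition on the eigenspaces of their fibers. We remove the hypothesis of finite generation. Their condition is always sufficient, with a sharp bound that does not involve the dimension. It is necessary if, for some $N$, almost every fiber has at most $N$ eigenvalues of multiplicity larger than $N$, and there are counterexamples for every other pattern of multiplicities. We find the optimal dependence of the angle on the multiplicities, which is doubly logarithmic. The main tool is a reordering theorem for the triangular truncation of block matrices. We also give a variant of the criterion that holds with no hypothesis.
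\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a shift-invariant space, that is, a closed subspace of $L^2(\R^d)$ preserved by the integer translations $T_k$. Fiberization turns $V$ into a measurable field of closed subspaces $J(\w)\subseteq\ell^2(\Z^d)$, $\w\in[0,1)^d$. A bounded operator $L:V\to V$ that commutes with every $T_k$ is called \emph{shift preserving}, and it becomes a field of operators $R(\w):J(\w)\to J(\w)$, see \cite{B,BI}. The simplest examples are the operators $\Lambda_a=\sum_k a_kT_k$ with $\hat a\in L^\infty([0,1)^d)$, whose fibers are the scalars $\hat a(\w)$.

In \cite{ACCP}, Aguilera, Cabrelli, Carbajal and Paternostro call $\Lambda_a$ an \emph{$s$-eigenvalue} of $L$ when $V_a=\ker(L-\Lambda_a)$ is not trivial. They call $L$ \emph{$s$-diagonalizable} when $V$ is a direct sum of such $s$-eigenspaces. Their main result \cite[Theorem 6.13]{ACCP} concerns finitely generated $V$. It says that $L$ is $s$-diagonalizable exactly when almost every $R(\w)$ is diagonalizable and $\esssup C_b(\w)<1$. Here $C_b(\w)$ is the cosine
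\begin{equation}\label{eq:cb}
c_b(E_1^\perp,\dots,E_r^\perp)=\big\|(I-P_{E_r})\cdots(I-P_{E_1})P_{E_1+\dots+E_r}\big\|
\end{equation}
formed with the eigenspaces $E_1,\dots,E_r$ of $R(\w)$, and $P_E$ is the orthogonal projection onto $E$. A spectral theorem for normal $L$ follows.

Barbieri, Cabrelli, Carbajal, Hern\'andez and Molter \cite{BCCHM} extended the spectral theorem to spaces that are not finitely generated, under additional hypotheses on the fibers. Agora, Antezana and Carbajal \cite{AAC} recently obtained a triangular form for non-normal operators on finitely generated spaces. In this paper we assume neither normality nor finite generation.

Since a fiber may have infinitely many eigenvalues, we allow countable, unconditionally convergent direct sums in the definition of $s$-diagonalization (see Def.~\ref{def:sdiag}). We say that $L$ has \emph{complete fibers} if the eigenvectors of $R(\w)$ span a dense subspace of $J(\w)$ for a.e.\ $\w$. We attach four numbers to $L$; the first three are defined in detail in Section~\ref{sec:angle}.
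\begin{itemize}
\item $C_b(L)$ is the essential supremum of \eqref{eq:cb} over the fibers and over their finite sets of eigenspaces, each set being taken in its best order. For finitely generated $V$, the inequality $C_b(L)<1$ is the condition of \cite{ACCP}.
\item $C_2(L)$ is the essential supremum of the cosine between two spaces spanned by disjoint sets of eigenspaces of a fiber.
\item $\kappa(L)$ is the least $\kappa\geq1$ such that the eigenspaces of almost every fiber have Riesz bounds $\kappa^{-1}$ and $\kappa$.
\item $\nu(L)$ is the least $m\in\N$ such that almost every fiber has at most $m$ eigenspaces of dimension larger than $2^m$. It is $\infty$ if there is no such $m$.
\end{itemize}
We call $L$ and $L'$ \emph{similar} if $L'=SLS^{-1}$ for an invertible shift-preserving $S:V\to V$. Similarity preserves $s$-diagonalizability, as well as the eigenvalues of the fibers and their multiplicities. Our first result gives the exact range of validity of the angle criterion.

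\begin{theorem}\label{thm:main}
Let $V$ be any shift-invariant space and $L:V\to V$ a bounded shift-preserving operator.
\begin{enumerate}[\rm(i)]
\item $L$ is $s$-diagonalizable if and only if it has complete fibers and $C_2(L)<1$.
\item If $L$ has complete fibers and $C_b(L)<1$, then $L$ is $s$-diagonalizable.
\item If $\nu(L)<\infty$, then the converse of {\rm(ii)} holds.
\item If $L$ is $s$-diagonalizable and $\nu(L)=\infty$, then $L$ is similar to an $s$-diagonalizable operator $L'$ with $C_b(L')=1$.
\end{enumerate}
\end{theorem}

In particular, the criterion of \cite{ACCP} stays true if the $s$-eigenspaces of $L$, instead of $V$, are finitely generated (Corollary~\ref{cor:fg}), and it is false in general (Example~\ref{ex:mult}). The quantitative version is stated in terms of the cotangent $\gamma(L)=C_b(L)/\sqrt{1-C_b(L)^2}\in[0,\infty]$.

\begin{theorem}\label{thm:quant}
There is an absolute constant $C$ such that every $s$-diagonalizable $L$ with $\nu(L)<\infty$ and $\kappa(L)=\kappa$ satisfies
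\begin{equation}\label{eq:quant}
\frac{\kappa-1}{2\sqrt\kappa}\ \le\ \gamma(L)\ \le\ C\sqrt\kappa\,(\kappa-1)\log\big(1+\nu(L)\big).
\end{equation}
Both bounds are optimal for every $\kappa>1$. The first one is attained. For the second, there is $\nu_0(\kappa)$ such that every $s$-diagonalizable $L$ with $\nu_0(\kappa)\le\nu(L)\le\infty$ is similar to an operator $L'$ with
\begin{equation}\label{eq:sharp}
\kappa(L')\le\kappa\quad\text{and}\quad\gamma(L')\ge\tfrac1{30}\sqrt\kappa\,(\kappa-1)\log\big(1+\nu(L)\big).
\end{equation}
\end{theorem}

So multiplicities bounded by $k$ cost a factor $\log\log k$, however many eigenvalues there are. Even for spaces of finite length $\ell$ this adds to \cite{ACCP} the sharp order $\log\log\ell$. The upper bound rests on the following result, which takes most of the work.

\begin{theorem}\label{thm:order}
Let $H$ be the orthogonal sum of Hilbert spaces $H_1,\dots,H_n$, of which at most $m\geq1$ have dimension larger than $2^m$, and write $P_j=P_{H_j}$. Let $A$ be a bounded self-adjoint operator on $H$ with $P_jAP_j=0$ for all $j$. Then there is a linear order $\prec$ on $\{1,\dots,n\}$ such that
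$$\Big\|\sum_{i\prec j}P_iAP_j\Big\|\le C\log(1+m)\,\|A\|,$$
where $C$ is an absolute constant.
\end{theorem}

For a prescribed order the correct factor is $\log n$, and Oswald \cite{O} showed that this logarithm also affects the convergence rate of the Gauss--Seidel iteration. For one-dimensional blocks, Theorem~\ref{thm:order} is \cite[Theorem 3]{OZ}, a result suggested by Kashin which Oswald and Zhou deduce from the paving theorem of Marcus, Spielman and Srivastava \cite{MSS}. For blocks of dimension $k$, paving needs at least $k$ classes in the worst case, so that argument cannot give less than $\log k$. We show that a bounded number of classes is enough once the submatrices on $O(\log k)$ blocks are small (Theorem~\ref{thm:paving}), and we apply this to the triangular truncation itself. A logarithmic dependence on the rank in the Kadison--Singer problem, for positive matrices of small norm, was obtained by other methods by Kathuria \cite{Ka}. We do not use that result.

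Part (i) of Theorem~\ref{thm:main} lies closer to known theory. It combines classical facts on Riesz bases of subspaces \cite{GK} with a measurable enumeration of eigenvalues, of the kind obtained by Gordon and Kechris \cite{GoKe}. See also Chow \cite{Ch} for direct integrals of spectral operators.

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:angle} compares angles with Riesz bounds, and Section~\ref{sec:meas} deals with the measurable choice of eigenvalues. Theorem~\ref{thm:order} is proved in Section~\ref{sec:order}, which can be read on its own. Section~\ref{sec:sdiag} contains the proofs of Theorems~\ref{thm:main} and~\ref{thm:quant}, followed by examples.

\section{Shift-invariant spaces and shift-preserving operators}\label{sec:prelim}

We recall the facts that we need from \cite{B,BI}; see also \cite[Section 2]{BCCHM}. The map $\cT f(\w)=\{\hat f(\w+k)\}_{k\in\Z^d}$ is unitary from $L^2(\R^d)$ onto $L^2([0,1)^d,\ell^2(\Z^d))$. A \emph{range function} $J$ assigns to each $\w$ a closed subspace of $\ell^2(\Z^d)$, and it is measurable if $\w\mapsto P_{J(\w)}$ is weakly measurable.

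\begin{proposition}\label{prop:range}
The formula $V=\{f:\cT f(\w)\in J_V(\w)\text{ a.e.}\}$ is a bijection between shift-invariant spaces and measurable range functions modulo null sets. Moreover:
\begin{enumerate}[\rm(i)]
\item The range function of the closed span of countably many shift-invariant spaces is a.e.\ the closed span of their range functions.
\item If $\dim J_V(\w)\ge n$ on a measurable set $D$, then there are $n$ measurable functions on $D$ whose values are orthonormal vectors of $J_V(\w)$ for a.e.\ $\w\in D$.
\item The length of $V$, that is, its least number of generators, is $\esssup\dim J_V(\w)$.
\end{enumerate}
\end{proposition}

We write $J=J_V$ and $\sigma(V)=\{\w:J(\w)\ne\{0\}\}$. A \emph{range operator} is a field of bounded operators $R(\w):J(\w)\to J(\w)$, and it is measurable if $\w\mapsto R(\w)P_{J(\w)}$ is weakly measurable.

\begin{proposition}\label{prop:op}
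The formula $\cT(Lf)(\w)=R(\w)\cT f(\w)$ is a bijection between bounded shift-preserving operators on $V$ and essentially bounded measurable range operators modulo null sets. It respects sums, products and adjoints, and $\|L\|=\esssup\|R(\w)\|$. The range function of $\ker L$ is $\w\mapsto\ker R(\w)$.
\end{proposition}

A sequence $a\in\ell^2(\Z^d)$ is of \emph{bounded spectrum} if $\hat a(\w)=\sum_ka_ke^{-2\pi\ii\langle\w,k\rangle}$ is essentially bounded. Then $\Lambda_a$ is the operator with fibers $\hat a(\w)I$, and it commutes with all shift-preserving operators. By Proposition~\ref{prop:op}, the space $V_a=\ker(L-\Lambda_a)$ has the range function
\begin{equation}\label{eq:Va}
J_{V_a}(\w)=\ker\big(R(\w)-\hat a(\w)I\big).
\end{equation}
From now on $L$ is a bounded shift-preserving operator on $V$ with range operator $R$. We denote by $\Sigma(\w)$ the set of eigenvalues of $R(\w)$ and by $\cE(\w)$ the family of its eigenspaces. We put $\mathfrak g=\esssup\#\Sigma(\w)$, which may be infinite.

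\section{Angles and Riesz bounds}\label{sec:angle}

In this section we relate the angles of a family of subspaces to its Riesz bounds, with constants that do not depend on the size of the family.

\begin{definition}
Let $\cE=\{E_j\}$ be a family of closed subspaces of a Hilbert space. We denote by $\kappa(\cE)$ the least $\kappa\in[1,\infty]$ such that
\begin{equation}\label{eq:riesz}
\kappa^{-1}\sum_j\|x_j\|^2\le\Big\|\sum_jx_j\Big\|^2\le\kappa\sum_j\|x_j\|^2
\end{equation}
for all finite sums with $x_j\in E_j$. We call $\cE$ \emph{independent} if $\kappa$ is finite for each finite subfamily. In that case we set
$$c(\cE)=\sup_F\ \min_{(j_1,\dots,j_r)}c_b(E_{j_1}^\perp,\dots,E_{j_r}^\perp),\qquad \gamma(\cE)=\frac{c(\cE)}{\sqrt{1-c(\cE)^2}},$$
where $F$ runs over the finite sets of indices and $(j_1,\dots,j_r)$ over the orderings of $F$. Finally, $c_2(\cE)$ is the supremum of $|\langle x,y\rangle|$ over unit vectors $x\in\sum_{j\in F}E_j$ and $y\in\sum_{j\in F'}E_j$, with $F$ and $F'$ finite and disjoint. Empty suprema are $0$.
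\end{definition}

The family $\cE(\w)$ is always independent. Indeed, if $x_1,\dots,x_r$ lie in different eigenspaces, then $x_j=p_j(R(\w))\sum_ix_i$, where $p_1,\dots,p_r$ are the Lagrange polynomials of the corresponding eigenvalues. We define
$$\kappa(L)=\esssup_\w\kappa(\cE(\w)),\quad C_b(L)=\esssup_\w c(\cE(\w)),\quad C_2(L)=\esssup_\w c_2(\cE(\w)).$$
An essential supremum is understood as the least bound that holds outside a null set, so no measurability is required.

Let $(E_1,\dots,E_r)$ be an ordered independent family. The map $X(y_1,\dots,y_r)=\sum_j y_j$ is an isomorphism from the external orthogonal sum of the $E_j$ onto $E_1+\dots+E_r$. The \emph{Gram operator} $G=X^*X$ has blocks $G_{ij}=P_{E_i}|_{E_j}$. Hence $G=I+U+U^*$, where $U$ consists of the blocks with $i<j$. The next lemma is a form of the Xu--Zikatanov identity \cite{XZ}.

\begin{lemma}\label{lem:XZ}
If $c=c_b(E_1^\perp,\dots,E_r^\perp)$, then $c/\sqrt{1-c^2}=\|UG^{-1/2}\|$. That is, $c/\sqrt{1-c^2}$ is the least $\gamma\geq0$ such that
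\begin{equation}\label{eq:UG}
\|Uy\|^2\le\gamma^2\langle Gy,y\rangle\quad\text{for all }y.
\end{equation}
In particular, $c$ does not increase if we delete some of the $E_j$ or replace them by closed subspaces, keeping the order.
\end{lemma}

\begin{proof}
We may assume that some $E_j$ is not zero. Given $x=x_0\in E_1+\dots+E_r$, put $y_j=P_{E_j}x_{j-1}$ and $x_j=x_{j-1}-y_j$. By Pythagoras' theorem, $\|x\|^2-\|x_r\|^2=\|y\|^2$. Also $y_j+\sum_{i<j}P_{E_j}y_i=P_{E_j}x$, which reads $(I+U^*)y=X^*x$. Thus $x\mapsto y$ is a bijection and $\|x\|=\|G^{-1/2}(I+U^*)y\|$. Since $(I+U^*)(I+U)=G+U^*U$, we get
$$\frac1{1-c^2}=\sup_{x\ne0}\frac{\|x\|^2}{\|y\|^2}=\|(I+U)G^{-1/2}\|^2=1+\|UG^{-1/2}\|^2.$$
For the last assertion, note that \eqref{eq:UG} passes to compressions of $U$ and $G$.
\end{proof}

\begin{proposition}\label{prop:angles}
Let $\cE$ be independent and write $\kappa$, $c$, $c_2$, $\gamma$ for its constants.
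\begin{enumerate}[\rm(i)]
\item If $c<1$, then $\kappa\le\frac{1+c}{1-c}$. Equivalently, $\frac{\kappa-1}{2\sqrt\kappa}\le\gamma$.
\item If $c_2<1$, then $\kappa\le\frac{1+c_2}{1-c_2}$. If $\kappa<\infty$, then $c_2\le\frac{\kappa^2-1}{\kappa^2+1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i). Take a finite subfamily in its best order and a unit vector $y$, and let $g=\langle Gy,y\rangle=\|\sum_j y_j\|^2$. By \eqref{eq:UG}, $|g-1|=2|\operatorname{Re}\langle Uy,y\rangle|\le2\gamma\sqrt g$. This inequality is equivalent to $\frac{1-c}{1+c}\le g\le\frac{1+c}{1-c}$.

(ii). Take finitely many $x_j\in E_j$ and signs $\epsilon_j$. Let $x$ and $y$ be the sums of the $x_j$ with $\epsilon_j=1$ and with $\epsilon_j=-1$. Both $\|x+y\|^2$ and $\|x-y\|^2$ lie between $1-c_2$ and $1+c_2$ times $\|x\|^2+\|y\|^2$. So $\|\sum_j\epsilon_jx_j\|^2$ and $\|\sum_j x_j\|^2$ agree up to the factor $\frac{1+c_2}{1-c_2}$, and averaging over the signs gives \eqref{eq:riesz}. Conversely, let $x,y$ be as in the definition of $c_2$, with $t=\langle x,y\rangle\ge0$. Then $2+2t=\|x+y\|^2\le\kappa^2\|x-y\|^2=\kappa^2(2-2t)$.
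\end{proof}

For shift-invariant spaces, Riesz bounds can be read on the fibers.

\begin{lemma}\label{lem:fiber}
If $\{V_j\}$ is a countable family of shift-invariant spaces, then $\kappa(\{V_j\})=\esssup_\w\kappa(\{J_{V_j}(\w)\})$.
\end{lemma}

\begin{proof}
Integrating \eqref{eq:riesz} over $\w$ shows that the left side is at most the right side. For the converse, apply \eqref{eq:riesz} to functions with $\cT f_j(\w)=\chi_D(\w)P_{J_{V_j}(\w)}u_j$, where $D$ is measurable and the $u_j$ are finitely many vectors from a countable dense subset of $\ell^2(\Z^d)$. As $D$ is arbitrary, the vectors $P_{J_{V_j}(\w)}u_j$ satisfy \eqref{eq:riesz} for a.e.\ $\w$. There are countably many choices of the $u_j$, so the claim follows by density.
\end{proof}

\section{Measurability}\label{sec:meas}

We need to list the eigenvalues of $R(\w)$ measurably. General results of this type are due to Gordon and Kechris \cite{GoKe}. We give a short direct proof of the version used here.

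\begin{lemma}\label{lem:span}
There are sequences of bounded spectrum $b_1,b_2,\dots$ such that, for a.e.\ $\w$, every eigenvector of $R(\w)$ lies in the closed span of the spaces $J_{V_{b_n}}(\w)$.
\end{lemma}

\begin{proof}
Let $W$ be the closed span of all the spaces $V_a$. By separability, $W$ is the closed span of countably many of them, say $V_{b_1},V_{b_2},\dots$. By Proposition~\ref{prop:range}, it is enough to show that $J_W(\w)$ contains all eigenvectors of $R(\w)$ for a.e.\ $\w$.

After removing a Borel null set, we may assume that $\|R(\w)\|\le\|L\|$ and that the matrix entries of $P_{J(\w)}$, $P_{J_W(\w)}$ and $R(\w)P_{J(\w)}$ are Borel functions. Then
$$\big\{(\w,\lambda,x):\ \|x\|=1,\ P_{J(\w)}x=x,\ R(\w)P_{J(\w)}x=\lambda x,\ P_{J_W(\w)}x\ne x\big\}$$
is a Borel subset of $[0,1)^d\times\CC\times\ell^2(\Z^d)$. By the Jankov--von Neumann theorem \cite[Theorems 18.1 and 21.10]{Ke}, its projection $D$ on $[0,1)^d$ is Lebesgue measurable, and it has a Lebesgue measurable section $\w\mapsto(\lambda(\w),x(\w))$ over $D$. Extend both functions by zero. Then $\lambda=\hat a$ for some $a$ of bounded spectrum, and $\cT^{-1}x\in V_a\subseteq W$. Hence $x(\w)\in J_W(\w)$ a.e., which forces $|D|=0$.
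\end{proof}

\begin{theorem}\label{thm:enum}
Assume that $\kappa(\cE(\w))<\infty$ for a.e.\ $\w$. Then $L$ has $s$-eigenvalues $\Lambda_{a_j}$, for $j\in\N$ with $j\le\mathfrak g$, such that for a.e.\ $\w$ the nonzero spaces $J_{V_{a_j}}(\w)$ are the eigenspaces of $R(\w)$, each listed once. Up to null sets, $\sigma(V_{a_j})=\{\w:\#\Sigma(\w)\ge j\}$.
\end{theorem}

\begin{proof}
By \eqref{eq:riesz}, an eigenvector is at positive distance from the span of the other eigenspaces. So Lemma~\ref{lem:span} and \eqref{eq:Va} give $\Sigma(\w)\subseteq\{\hat b_n(\w):n\in\N\}$ for a.e.\ $\w$. Call $n$ \emph{new at $\w$} if $\w\in\sigma(V_{b_n})$ and $\hat b_n(\w)\ne\hat b_i(\w)$ for all $i<n$. This is a measurable condition on $\w$. Put $\hat a_j(\w)=\hat b_n(\w)$ if $n$ is the $j$th new index at $\w$, and $\hat a_j(\w)=\|L\|+1$ if there are fewer than $j$ new indices. These functions are measurable and essentially bounded, and \eqref{eq:Va} shows that they have the stated properties.
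\end{proof}

\section{Reordering block matrices}\label{sec:order}

This section contains the proof of Theorem~\ref{thm:order}. We write $[n]=\{1,\dots,n\}$. For $T\subseteq[n]$ and an operator $B$ on $H$, we put $P_T=\sum_{j\in T}P_j$ and $B_T=P_TBP_T$. The main step is the following paving theorem. We have not tried to optimize the constants.

\begin{theorem}\label{thm:paving}
Let $C_0=2\cdot10^6$ and $m\in\N$, and suppose that $\dim H_j\le2^m$ for all $j$. Let $B$ be self-adjoint with $\|B\|\le1$, and assume that $\|B_T\|\le1/32$ whenever $\#T\le C_0m$. Then $[n]$ can be partitioned into at most $2^{16}$ sets $T$ with $\|B_T\|\le1/2$.
\end{theorem}

A zero diagonal alone would not be enough. Take $H_i=e_i\otimes\CC^k$ for $i\in[k]$, and let $B$ exchange $e_i\otimes e_j$ with $e_j\otimes e_i$ for $i\ne j$ and vanish on each $e_i\otimes e_i$. Then $\|B_T\|=1$ as soon as $\#T\ge2$.

The proof has three steps. A random coloring of $[n]$ produces small spectral moments on any given block. A local lemma then yields one coloring with small moments on all blocks. Some large eigenvalues may remain, but their spectral projection has small trace on each block, and the Kadison--Singer theorem disposes of them. We use the following known results.

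\begin{enumerate}[(A)]
\item \emph{Kadison--Singer theorem for arbitrary rank.} Let $X_1,\dots,X_n$ be positive semidefinite matrices with $\sum_i X_i=I$ and $\tr X_i\le\epsilon$. For every $r\ge2$ there is a partition of $[n]$ into $r$ sets $T$ with $\|\sum_{i\in T}X_i\|\le(r^{-1/2}+\epsilon^{1/2})^2$. This is due to \cite{MSS} in rank one, and to Cohen and Br\"and\'en in general; see \cite[Theorems 1.3 and 1.4]{Br} and \cite{XXZ}.
\item \emph{Lov\'asz local lemma} \cite[Lemma 5.1.1]{AS}. Consider finitely many events $\cB_\alpha$ in a product probability space, each determined by a given set of coordinates. Write $\beta\sim\alpha$ if $\beta\ne\alpha$ and their sets of coordinates meet. If there are $z_\alpha\in[0,1)$ with $\PP(\cB_\alpha)\le z_\alpha\prod_{\beta\sim\alpha}(1-z_\beta)$ for all $\alpha$, then some point lies in no $\cB_\alpha$.
\item \emph{Concentration} \cite{McD}. If $\cA$ is finite, $x$ is uniform in $\cA^n$ and $\emptyset\neq F\subseteq\cA^n$, then $\PP(F)\,\PP(\operatorname{dist}(x,F)\ge u)\le e^{-u^2/n}$ for $u\geq0$. Here the distance is the number of different coordinates.
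\item \emph{Hypercontractivity} \cite[Theorem 9.21]{OD}. A real polynomial $X$ of degree at most $s$ in independent uniform signs satisfies $\|X\|_p\le(p-1)^{s/2}\|X\|_2$ for $p\ge2$. The case $p=4$ and H\"older's inequality give $\|X\|_2\le3^s\|X\|_1$. Hence $\|X\|_p^2\le(9p)^s\|X\|_1^2$.
\end{enumerate}

\subsection{Random colorings}
Let $\cA$ be a set of $r\geq 2$ colors. For $t\in\cA^n$ and $c\in\cA$ put
$$Z_c(t)=\sum_{j:\,t_j=c}P_j,\qquad N(t)=\sum_{c\in\cA}Z_c(t)BZ_c(t).$$
The change of basis in the next proof is in the spirit of Zhandry's compressed oracles \cite{Zh}.

\begin{lemma}\label{lem:moment}
Let $p\in\N$. Suppose that $\|B\|\le1$ and that $\|B_T\|\le\beta$ whenever $\#T\le2p$. If $t$ is uniform in $\cA^n$ and $v\in H$ is a unit vector, then
$$\EE\|N(t)^pv\|^2\le r\,(\beta+2r^{-1/2})^{2p}.$$
\end{lemma}

\begin{proof}
Let $\xi_1,\dots,\xi_n\in\{0,1\}$ be independent with mean $\delta=1/r$, and let $Z=\sum_j\xi_jP_j$. The projections $Z_c(t)$ have orthogonal ranges and each is distributed as $Z$. So $\EE\|N(t)^pv\|^2=r\,\EE\|(ZBZ)^pv\|^2$.

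We regard $Z$ and $B$ as operators on the space $L^2(\xi;H)$ of $H$-valued functions of $\xi$. This space is the orthogonal sum of the subspaces $\psi_TH$, $T\subseteq[n]$, where $\psi_T=\prod_{j\in T}(\xi_j-\delta)/\sqrt{\delta(1-\delta)}$. Let $\EE_j$ be the average over $\xi_j$ and put $Z_0=\sum_j(I-\EE_j)P_j$. In the basis $1,\psi_{\{j\}}$ of the functions of $\xi_j$, the operator $\xi_j-(I-\EE_j)$ has the matrix
$$\begin{pmatrix}\delta&\sqrt{\delta(1-\delta)}\\ \sqrt{\delta(1-\delta)}&-\delta\end{pmatrix},$$
whose norm is $\sqrt\delta$. The $P_j$ have orthogonal ranges, so $\|Z-Z_0\|\le\sqrt\delta$. Since $Z$ and $Z_0$ are orthogonal projections, $\|ZBZ-Z_0BZ_0\|\le2\sqrt\delta$.

Let $\mathcal H_s$ be the sum of the spaces $\psi_TH$ with $\#T\le s$. We have $Z_0(\psi_Th)=\psi_TP_Th$, and therefore $Z_0BZ_0(\psi_Th)=\psi_TB_Th$. It follows that $\|ZBZF\|\le(\beta+2\sqrt\delta)\|F\|$ for $F\in\mathcal H_{2p}$. Finally, $ZBZ$ maps $\mathcal H_s$ into $\mathcal H_{s+2}$ and the constant function $v$ lies in $\mathcal H_0$. So the last inequality can be applied $p$ times.
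\end{proof}

\subsection{A local lemma with weights}
Our events will depend on all the coordinates, so (B) does not apply to them directly. The next lemma finds a point that is close to each event in a weighted distance. The dyadic splitting of the weights follows Harvey \cite{Ha}, who treats linear inequalities.

\begin{lemma}\label{lem:LLL}
Let $(\mu_{ij})_{i,j\in[n]}$ be a nonnegative matrix whose row and column sums are at most $1$. Let $\eta=2^{-h}$ with an integer $h\ge4$. Let $\cG_1,\dots,\cG_n\subseteq\cA^n$ have uniform probability at least $1-\eta^{25}$. Then there is $x\in\cA^n$ such that, for every $i$, some $t\in\cG_i$ satisfies
$$\sum_{j:\,t_j\ne x_j}\mu_{ij}\le6\eta.$$
\end{lemma}

\begin{proof}
Put $l_0=8h$. For $l\ge l_0$ let $I_{i,l}=\{j:\mu_{ij}>2^{-l}\}$ and $n_{i,l}=\#I_{i,l}+2^{l/2}$. Then $\#I_{i,l}\le2^l$, and each $j$ belongs to $I_{i,l}$ for at most $2^l$ values of $i$. Moreover,
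\begin{equation}\label{eq:nil}
\sum_{l>l_0}2^{-l}n_{i,l}\le2\sum_j\mu_{ij}+\sum_{l>l_0}2^{-l/2}\le3.
\end{equation}
Fix $l_1>l_0$ such that $I_{i,l_1}=\{j:\mu_{ij}>0\}$ for all $i$.

Fix $i$. We call $y\in\cA^{I_{i,l}}$ \emph{admissible at level $l$} if the probability of $\cG_i$, conditioned on the values $y$, is at least $2^{-l}$. Suppose that $y$ is admissible at level $l-1$, and let $\theta$ be the proportion of its extensions to $I_{i,l}$ that are admissible at level $l$. Then $2^{1-l}\le\theta+2^{-l}$, so $\theta\ge2^{-l}$.

Given $x\in\cA^n$, we define admissible $y^{l_0},\dots,y^{l_1}$. Let $y^{l_0}$ be the restriction of $x$ to $I_{i,l_0}$ if this is admissible, and a fixed admissible element otherwise. For $l>l_0$, let $y^l$ be the admissible extension of $y^{l-1}$ that is closest to $x$ on $I_{i,l}\setminus I_{i,l-1}$, with ties broken by a fixed rule. Let $\cB_{i,l_0}$ be the event that the restriction of $x$ to $I_{i,l_0}$ is not admissible. For $l>l_0$, let $\cB_{i,l}$ be the event that $y^l$ and $x$ differ in more than $\eta n_{i,l}$ coordinates of $I_{i,l}\setminus I_{i,l-1}$. Each $\cB_{i,l}$ is determined by the coordinates in $I_{i,l}$. By Markov's inequality, and by (C) applied conditionally on the coordinates in $I_{i,l-1}$,
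\begin{equation}\label{eq:bad}
\PP(\cB_{i,l_0})\le2\eta^{25},\qquad\PP(\cB_{i,l})\le2^le^{-\eta^2n_{i,l}}\quad(l>l_0).
\end{equation}

We apply (B) with $z_{i,l}=2^{-3l}$. The numbers $z_{i,l}$ of the events that involve a given coordinate add up to at most $\sum_{l\ge l_0}2^{-2l}\le2\eta^{16}$. Since $1-z\ge e^{-2z}$ on $[0,1/2]$, it is enough to check that
$$\PP(\cB_{i,l})\le2^{-3l}\exp\big(-4\eta^{16}\,\#I_{i,l}\big).$$
For $l=l_0$ the right side is at least $\eta^{24}\exp(-4\eta^8)\ge2\eta^{25}$. For $l>l_0\ge32$ the inequality follows from \eqref{eq:bad}, because
$$(\eta^2-4\eta^{16})\,n_{i,l}\ge\tfrac12\eta^22^{l/2}\ge\tfrac12\,2^{l/4}\ge4l\log2.$$

Hence some $x$ avoids all the $\cB_{i,l}$. For each $i$, the corresponding $y^{l_1}$ is admissible, so it extends to a point $t\in\cG_i$. This point agrees with $x$ on $I_{i,l_0}$. On $I_{i,l}\setminus I_{i,l-1}$ it differs from $x$ in at most $\eta n_{i,l}$ coordinates, each of weight at most $2^{1-l}$. The remaining coordinates have weight zero, and \eqref{eq:nil} completes the proof.
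\end{proof}

\subsection{Paving and reordering}

\begin{proof}[Proof of Theorem~\ref{thm:paving}]
Let $\cA=\{-1,1\}^{12}$ and let $t$ be uniform in $\cA^n$. Set
$$r=2^{12},\quad k=2^m,\quad q=20m,\quad K=r(q+1)k,\quad\eta=2^{-1100q},\quad p=28600.$$
Then $K\le2^q$, $2^{-qp}=\eta^{26}$ and $2qp\le C_0m$.

\emph{Step 1: a single block.} Let $\phi_i(t)=\tr(P_iN(t)^{2q})=\|N(t)^qP_i\|_{\HS}^2$, where $\|\cdot\|_{\HS}$ is the Hilbert--Schmidt norm. This is the moment of order $2q$ of a positive measure of mass $\dim H_i\le k$ on the spectrum of $N(t)$. By H\"older's inequality, $\phi_i^p\le k^{p-1}\tr(P_iN^{2qp})$. We apply Lemma~\ref{lem:moment}, with exponent $qp$ and $\beta+2r^{-1/2}=2^{-4}$, to an orthonormal basis of $H_i$. It gives $\EE\phi_i^p\le rk^p2^{-8qp}\le2^{-7qp}$. Therefore
\begin{equation}\label{eq:phi}
\PP(\phi_i>2^{-6q})\le2^{-qp}=\eta^{26}.
\end{equation}

\emph{Step 2: all blocks at once.} Define
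$$X_{ij}(t)=\sum_{c\in\cA}\sum_{a=0}^q\|P_j(BZ_c(t))^aP_i\|_{\HS}^2,\qquad\mu_{ij}=\frac{\EE X_{ij}}K,\qquad Y_i=\sum_{j:\,\mu_{ij}>0}\frac{X_{ij}^2}{\mu_{ij}}.$$
Since $BZ_c(t)$ is a contraction, the row and column sums of $(X_{ij}(t))$ are at most $K$, and those of $(\mu_{ij})$ are at most $1$. If $\mu_{ij}=0$, then $X_{ij}$ vanishes identically. Each $X_{ij}$ is a real polynomial of degree at most $24q$ in the $12n$ signs that form $t$. As $9\cdot208\le2^{11}$, the triangle inequality and (D) give
$$\|Y_i\|_{104}\le\sum_{j:\,\mu_{ij}>0}\frac{\|X_{ij}\|_{208}^2}{\mu_{ij}}\le2^{264q}K^2\sum_j\mu_{ij}\le2^{266q}\le\eta^{-1/4}.$$
So $\PP(Y_i>\eta^{-1/2})\le\eta^{26}$. Together with \eqref{eq:phi}, this shows that
$$\cG_i=\{t:\ \phi_i(t)\le2^{-6q},\ Y_i(t)\le\eta^{-1/2}\}$$
has probability at least $1-\eta^{25}$. Let $x$ be the point given by Lemma~\ref{lem:LLL}.

Fix $i$ and take $t\in\cG_i$ such that $D=\{j:t_j\ne x_j\}$ satisfies $\sum_{j\in D}\mu_{ij}\le6\eta$. By the Cauchy--Schwarz inequality,
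$$\sum_{j\in D}X_{ij}(t)\le\big(6\eta\,Y_i(t)\big)^{1/2}\le3\eta^{1/4}.$$
We compare $x$ and $t$ by the hybrid argument of \cite{BBBV}. For $Z=Z_c(t)$ and $Z'=Z_c(x)$ we have
$$Z'(BZ')^q-Z(BZ)^q=\sum_{a=0}^q(Z'B)^{q-a}(Z'-Z)(BZ)^a,$$
and $Z'-Z=(Z'-Z)P_D$ is a contraction. Since $N^q=\sum_cZ_c(BZ_c)^q$, we obtain
\begin{align*}
\|(N(x)^q-N(t)^q)P_i\|_{\HS}^2&\le\Big(\sum_{c\in\cA}\sum_{a=0}^q\|P_D(BZ_c(t))^aP_i\|_{\HS}\Big)^2\\
&\le r(q+1)\sum_{j\in D}X_{ij}(t)\le3\cdot2^q\eta^{1/4}\le2^{-6q}.
\end{align*}
Hence $\phi_i(x)\le4\cdot2^{-6q}$ for every $i$.

\emph{Step 3: the large eigenvalues.} Let $\Pi$ be the spectral projection of $N(x)$ for the eigenvalues of modulus larger than $1/4$. If $\Pi=0$, the color classes of $x$ form the required partition. Otherwise, from $\Pi\le2^{4q}N(x)^{2q}$ we get
$$\tr(\Pi P_i\Pi)=\tr(P_i\Pi)\le2^{4q}\phi_i(x)\le1/16.$$
We apply (A) to the operators $\Pi P_i\Pi$ on the range of $\Pi$. It gives a partition of $[n]$ into $16$ sets $T$ with $\|P_T\Pi P_T\|=\|\Pi P_T\Pi\|\le1/4$. Since $\|N(x)\|\le1$, we have $\pm N(x)\le\frac14I+\Pi$, and so $\|N(x)_T\|\le1/2$. If $T'$ is the intersection of such a set $T$ with a color class of $x$, then $B_{T'}=N(x)_{T'}$. These $16r=2^{16}$ intersections form the required partition.
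\end{proof}

We recall the standard bound for a prescribed order. For a bounded operator $A$ and mutually orthogonal projections $Q_1,\dots,Q_s$,
\begin{equation}\label{eq:log}
\Big\|\sum_{i<j}Q_iAQ_j\Big\|\le\lceil\log_2s\rceil\,\|A\|.
\end{equation}
To see this, split the indices into two halves. The operator on the left is a corner of $A$ plus an orthogonal sum of two operators of the same form, and induction applies.

\begin{proof}[Proof of Theorem~\ref{thm:order}]
We may assume that $\|A\|=1$. Suppose first that $\dim H_j\le2^m$ for all $j$. For an order $\prec$ put
$$U_\prec=\sum_{i\prec j}P_iAP_j,\qquad M_\prec=\ii\,(U_\prec-U_\prec^*).$$
Then $M_\prec$ is self-adjoint and $U_\prec=\frac12(A-\ii M_\prec)$. Choose $\prec$ so that $f=\|M_\prec\|$ is minimal, and let $b=\lceil\log_2(C_0m)\rceil$. We claim that $f\le64b$.

Suppose that $f>64b$. By \eqref{eq:log}, $\|(M_\prec)_T\|\le2b\le f/32$ whenever $\#T\le C_0m$. Theorem~\ref{thm:paving}, applied to $M_\prec/f$, gives a partition into at most $2^{16}$ classes $T$ with $\|(M_\prec)_T\|\le f/2$. Let $\prec'$ list these classes one after another and agree with $\prec$ inside each class. The part of $M_{\prec'}$ inside the classes is $\sum_T(M_\prec)_T$, of norm at most $f/2$. The part between different classes has norm at most $2\cdot16$, by \eqref{eq:log} for the projections $P_T$. Minimality gives $f\le f/2+32$, a contradiction. This proves the claim, and so $\|U_\prec\|\le\frac12+32b$.

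In the general case, list first the blocks of dimension larger than $2^m$, and then the others in the order just found for the compression of $A$ to their sum. If that sum is counted as one block, there are at most $m+1$ blocks. By \eqref{eq:log}, the triangular part of $A$ has norm at most $\lceil\log_2(m+1)\rceil+\frac12+32b\le C\log(1+m)$.
\end{proof}

\section{$s$-diagonalization}\label{sec:sdiag}

\subsection{Definition and a general characterization}

\begin{definition}\label{def:sdiag}
We say that $L$ is \emph{$s$-diagonalizable} if it has a finite or countable family of $s$-eigenvalues $\Lambda_{a_j}$ such that the spaces $V_{a_j}$ span a dense subspace of $V$ and $\kappa(\{V_{a_j}\})<\infty$. We then call $(a_j)$ an \emph{$s$-diagonalization} of $L$.
\end{definition}

It is classical that this holds if and only if each $f\in V$ has a unique unconditionally convergent expansion $f=\sum_jQ_jf$ with $Q_jf\in V_{a_j}$, see \cite[Chapter VI, \S5]{GK}. In that case $L=\sum_j\Lambda_{a_j}Q_j$ in the strong operator topology. For finite families we recover the direct sums of \cite{ACCP}. An invertible shift-preserving $S$ maps $\ker(L-\Lambda_a)$ onto $\ker(SLS^{-1}-\Lambda_a)$, so the notion is invariant under similarity.

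\begin{theorem}\label{thm:general}
The following statements are equivalent:
\begin{enumerate}[\rm(i)]
\item $L$ is $s$-diagonalizable.
\item $L$ has complete fibers and $\kappa(L)<\infty$.
\item $L$ has complete fibers and $C_2(L)<1$.
\item $L$ is similar to a normal operator with complete fibers.
\end{enumerate}
If they hold, every $s$-diagonalization satisfies $\kappa(\{V_{a_j}\})=\kappa(L)$ and has at least $\mathfrak g$ terms. There is one with exactly $\mathfrak g$ terms and $\sigma(V_{a_{j+1}})\subseteq\sigma(V_{a_j})$.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Let $(a_j)$ be an $s$-diagonalization. By Proposition~\ref{prop:range} and Lemma~\ref{lem:fiber}, for a.e.\ $\w$ the spaces $J_{V_{a_j}}(\w)$ satisfy \eqref{eq:riesz} and span a dense subspace of $J(\w)$. So each $x\in J(\w)$ has a unique expansion $x=\sum_j x_j$ with $x_j\in J_{V_{a_j}}(\w)$. If $R(\w)x=\lambda x$, uniqueness gives $(\hat a_j(\w)-\lambda)x_j=0$ for all $j$. Hence the nonzero spaces $J_{V_{a_j}}(\w)$ are all the eigenspaces of $R(\w)$, and by \eqref{eq:riesz} none is repeated. Thus $L$ has complete fibers, there are at least $\mathfrak g$ terms, and $\kappa(L)=\kappa(\{V_{a_j}\})$ by Lemma~\ref{lem:fiber}.

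(ii)$\Rightarrow$(i). Take the $s$-eigenvalues of Theorem~\ref{thm:enum}. By Proposition~\ref{prop:range}, the closed span of the $V_{a_j}$ has range function $J$, so it is $V$. By Lemma~\ref{lem:fiber}, $\kappa(\{V_{a_j}\})=\kappa(L)$. This $s$-diagonalization has $\mathfrak g$ terms and nested spectra.

(ii)$\Leftrightarrow$(iii). This is Proposition~\ref{prop:angles}(ii).

(i)$\Rightarrow$(iv). The sum map $X$ from the external orthogonal sum of the $V_{a_j}$ onto $V$ is invertible. The operator $XX^*=\sum_jP_{V_{a_j}}$ is shift preserving, and hence so is $S=(XX^*)^{-1/2}$. As $SX$ is unitary, $V$ is the orthogonal sum of the spaces $SV_{a_j}$. On each of them $SLS^{-1}$ acts as the normal operator $\Lambda_{a_j}$. So $SLS^{-1}$ is normal, and it has complete fibers because it is $s$-diagonalizable.

(iv)$\Rightarrow$(i). The fibers of a normal operator are normal, so their eigenspaces are orthogonal. Hence (ii) holds for the normal operator, with $\kappa=1$, and (i) follows by similarity.
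\end{proof}

\begin{remark}
(i) If $V$ is finitely generated, then $\mathfrak g<\infty$. So Definition~\ref{def:sdiag} gives the same class of operators as the definition in \cite{ACCP}.

(ii) A normal $L$ can be written as $\sum_j\Lambda_{a_j}P_{V_{a_j}}$, with $V$ the orthogonal sum of the $V_{a_j}$, if and only if almost every fiber has an orthonormal basis of eigenvectors. The sufficiency was left undecided in \cite[Section 3]{BCCHM}. It can also be derived from \cite{GoKe}.
\end{remark}

\subsection{The angle criterion}

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm(i)--(iii)} and of \eqref{eq:quant}]
Part (i) is contained in Theorem~\ref{thm:general}. If $C_b(L)<1$, Proposition~\ref{prop:angles}(i) gives
$$\kappa(L)\le\frac{1+C_b(L)}{1-C_b(L)}.$$
This proves the first inequality in \eqref{eq:quant} and, by Theorem~\ref{thm:general}, also part (ii).

Now let $L$ be $s$-diagonalizable with $m=\nu(L)<\infty$. Then $L$ has complete fibers and $\kappa=\kappa(L)<\infty$. For a.e.\ $\w$, any finite set of eigenspaces of $R(\w)$ has at most $m$ members of dimension larger than $2^m$, and its Gram operator satisfies $\kappa^{-1}I\le G\le\kappa I$. The operator $A=G-I$ has zero diagonal blocks and $\|A\|\le\kappa-1$. In the order given by Theorem~\ref{thm:order},
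$$\|UG^{-1/2}\|\le\sqrt\kappa\,\|U\|\le C\sqrt\kappa\,(\kappa-1)\log(1+m).$$
By Lemma~\ref{lem:XZ}, this is the second inequality in \eqref{eq:quant}. In particular $C_b(L)<1$, which proves (iii).
\end{proof}

We will use twice that sets $D_1,D_2,\dots$ of positive measure contain pairwise disjoint sets of positive measure. Indeed, choose $D_m'\subseteq D_m$ with $0<|D'_{m+1}|<|D'_m|/3$, and take $D_m'\setminus\bigcup_{l>m}D_l'$.

\begin{corollary}\label{cor:fg}
Suppose that every $s$-eigenspace of $L$ is finitely generated, or that $\mathfrak g<\infty$. Then $L$ is $s$-diagonalizable if and only if it has complete fibers and $C_b(L)<1$.
\end{corollary}

\begin{proof}
It suffices to show that $\nu(L)<\infty$ when $L$ has an $s$-diagonalization $(a_j)$. This is clear if $\mathfrak g<\infty$. If $\nu(L)=\infty$, then for each $m$ there are an index $j_m$ and a set $D_m$ of positive measure on which $\dim J_{V_{a_{j_m}}}(\w)>2^m$. We may take these sets disjoint. Put $\hat a=\hat a_{j_m}$ on $D_m$ and $\hat a=0$ elsewhere. Then $|\hat a|\le\|L\|$ a.e., and $V_a$ is not finitely generated by \eqref{eq:Va} and Proposition~\ref{prop:range}(iii).
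\end{proof}

\subsection{Optimality}
We start with Toeplitz matrices whose triangular part is large; compare \cite{O}. Multiplicity will then allow us to place one of these matrices in every order at the same time.

\begin{lemma}\label{lem:toeplitz}
For each $\kappa>1$ there are $n\times n$ matrices $G_n=I+U_n+U_n^*$, with $U_n$ strictly upper triangular and $\kappa^{-1}I\le G_n\le\kappa I$, such that
$$\liminf_{n\to\infty}\frac{\|U_nG_n^{-1/2}\|}{\log n}\ge\frac{\sqrt\kappa\,(\kappa-1)}{4\pi}.$$
\end{lemma}

\begin{proof}
Let $\alpha=1/(\kappa+1)$, and let $g$ be the $1$-periodic function equal to $\kappa$ on $[-\alpha,0)$ and to $\kappa^{-1}$ on $[0,1-\alpha)$. Its Fourier coefficients are $\hat g(0)=1$ and $\hat g(l)=(\kappa-\kappa^{-1})(e^{2\pi\ii l\alpha}-1)/(2\pi\ii l)$ for $l\ne0$. Put $(G_n)_{jk}=\hat g(k-j)$. Then
$$\langle G_nv,v\rangle=\int_0^1g(x)\Big|\sum_kv_ke^{-2\pi\ii kx}\Big|^2dx,$$
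so $\kappa^{-1}I\le G_n\le\kappa I$. Take $\theta=n^{-1/2}$ and the unit vector $v_k=n^{-1/2}e^{2\pi\ii k\theta}$. The squared modulus above is the Fej\'er kernel centered at $\theta$, whose mass outside $(0,2\theta)$ is $O(1/(n\theta))$. Hence $\langle G_nv,v\rangle\to\kappa^{-1}$. On the other hand,
$$\langle U_nv,v\rangle=\frac{\kappa-\kappa^{-1}}{2\pi\ii}\big(s_n(\theta+\alpha)-s_n(\theta)\big),\qquad s_n(x)=\sum_{l=1}^{n-1}\Big(\frac1l-\frac1n\Big)e^{2\pi\ii lx}.$$
Summation by parts shows that $s_n(\theta+\alpha)$ stays bounded, and that the terms with $l>\sqrt n$ contribute $O(1)$ to $s_n(\theta)$. The other terms contribute $\frac12\log n+O(1)$, because $|e^{2\pi\ii l\theta}-1|\le2\pi l\theta$. The lemma follows from $\|U_nG_n^{-1/2}\|\ge|\langle U_nv,v\rangle|/\langle G_nv,v\rangle^{1/2}$ and $\kappa-\kappa^{-1}\ge\kappa-1$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:sharp} and of Theorem~\ref{thm:main}{\rm(iv)}]
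Fix $\kappa>1$. By Theorem~\ref{thm:general} we may assume that $L$ is normal. Let $(a_j)$ be an $s$-diagonalization and write $J_j=J_{V_{a_j}}$. Then $J(\w)$ is the orthogonal sum of the $J_j(\w)$ for a.e.\ $\w$.

Let $1\le m<\nu(L)$ and $n=\lfloor\sqrt m\rfloor$, so that $n!\le2^m$. By the definition of $\nu(L)$, there are distinct indices $j_1,\dots,j_n$ and a set $D_m$ of positive measure on which $\dim J_{j_i}(\w)\ge n!$ for all $i\in[n]$. By Proposition~\ref{prop:range}(ii), we can choose on $D_m$ measurable orthonormal vectors $e_{i,\tau}(\w)\in J_{j_i}(\w)$, indexed by $i\in[n]$ and by the permutations $\tau$ of $[n]$. For $\w\in D_m$ define
$$G(\w)e_{l,\tau}(\w)=\sum_{i=1}^n(G_n)_{\tau(i)\tau(l)}\,e_{i,\tau}(\w),$$
and let $G(\w)$ be the identity on the orthogonal complement of these vectors in $J(\w)$. Outside $D_m$ put $G(\w)=I$. Then $\kappa^{-1}I\le G(\w)\le\kappa I$, and the compression of $G(\w)$ to each $J_j(\w)$ is the identity.

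The range operator $G(\w)^{1/2}$ is measurable, since it is given by the same formula with $G_n^{1/2}$ in place of $G_n$. It defines an invertible shift-preserving operator $S$. Put $L'=SLS^{-1}$. The eigenspaces of its fibers are the nonzero spaces $G(\w)^{1/2}J_j(\w)$. As $G(\w)^{1/2}$ is isometric on each $J_j(\w)$, we have $\kappa(L')\le\kappa$.

Let $\w\in D_m$ and arrange the $n$ eigenspaces $G(\w)^{1/2}J_{j_i}(\w)$ in any order. Let $\tau(i)$ be the position of the $i$th one. These spaces contain the unit vectors $G(\w)^{1/2}e_{i,\tau}(\w)$, whose Gram matrix in that order is $G_n$. By Lemma~\ref{lem:XZ},
\begin{equation}\label{eq:lower}
\gamma(L')\ge\|U_nG_n^{-1/2}\|.
\end{equation}

If $\nu(L)$ is finite, take $m=\nu(L)-1$. Then $\log n/\log(1+\nu(L))\to1/2$ as $\nu(L)\to\infty$. Since $8\pi<30$, Lemma~\ref{lem:toeplitz} gives \eqref{eq:sharp} once $\nu(L)$ is large enough in terms of $\kappa$. If $\nu(L)=\infty$, choose the sets $D_m$, $m\in\N$, pairwise disjoint and define $G(\w)$ as above on each of them. Then \eqref{eq:lower} holds for every $n$. Hence $\gamma(L')=\infty$, that is, $C_b(L')=1$.
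\end{proof}

The next example shows that the first bound in \eqref{eq:quant} is attained, which completes the proof of Theorem~\ref{thm:quant}.

\begin{example}
Let $\kappa>1$, $c=(\kappa-1)/(\kappa+1)$ and $V=L^2(\R^d)$, and identify $\ell^2(\Z^d)$ with $\ell^2(\N)$. The Toeplitz matrix $G=(c^{|j-k|})_{j,k\in\N}$ has the symbol $g(z)=(1-c^2)/|1-cz|^2$, whose range on the unit circle is $[\kappa^{-1},\kappa]$. Let $L$ have the constant fiber $G^{1/2}\operatorname{diag}(1,\frac12,\frac13,\dots)G^{-1/2}$. Its eigenspaces are spanned by the unit vectors $G^{1/2}e_j$, whose Gram matrix is $G$. So $L$ is $s$-diagonalizable, $\nu(L)=1$ and $\kappa(L)=\kappa$. The strictly upper triangular part $U$ of $G$ is a Toeplitz matrix whose symbol has squared modulus $\frac{c^2}{1-c^2}\,g$. Hence $\|Uy\|^2\le\frac{c^2}{1-c^2}\langle Gy,y\rangle$, and this inequality passes to finite subfamilies. Lemma~\ref{lem:XZ} gives $\gamma(L)\le c/\sqrt{1-c^2}=(\kappa-1)/(2\sqrt\kappa)$, so equality holds.
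\end{example}

\begin{example}\label{ex:mult}
Let $L$ be a Fourier multiplier on $L^2(\R^d)$ that is constant on each cube $k+[0,1)^d$ and takes each of the values $1,\frac12,\frac13,\dots$ on infinitely many cubes. Then $L$ is $s$-diagonalizable and $\nu(L)=\infty$. By \eqref{eq:sharp}, there are $s$-diagonalizable operators $L'$ with $C_b(L')=1$ and with $\kappa(L')$ arbitrarily close to $1$.

Now keep only $m+1$ of the values and $2^m+1$ cubes for each, and restrict $L$ to the functions whose Fourier transform is supported on these cubes. This space has length $\ell=(m+1)(2^m+1)$, and the restriction has $\nu=m+1$. On the other hand, $\nu\le\lceil\log_2\ell\rceil$ on every space of length $\ell\ge2$. So, for fixed $\kappa>1$, the supremum of $\gamma(L)$ over the $s$-diagonalizable operators with $\kappa(L)\le\kappa$ on spaces of length at most $\ell$ has order $\log\log\ell$ as $\ell\to\infty$.
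\end{example}

\begin{remark}
No order of the eigenspaces is specified in \cite{ACCP}, and none is needed there. On a space of length $\ell$, Lemma~\ref{lem:XZ} and \eqref{eq:log} bound the cotangent by $\sqrt\kappa\,(\kappa-1)\lceil\log_2\ell\rceil$ in every order, where $\kappa=\kappa(L)$. Lemma~\ref{lem:toeplitz} shows that, when the number of eigenvalues is unbounded, the order has to be chosen even if all of them are simple.
\end{remark}

\end{document}
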